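\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,eucal,enumitem,tikz-cd}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\A{\mathbb A}\def\P{\mathbb P}
\def\E{\mathbb E}\def\bS{\mathbb S}
\def\g{\mathrm g}\def\s{\mathrm s}\def\q{\mathrm q}
\def\B{\mathrm B}\def\C{\mathrm C}\def\D{\mathrm D}
\def\K{\mathrm K}\def\L{\mathrm L}
\def\tC{{\mathrm t\C_2}}\def\hC{{\mathrm h\C_2}}
\def\GW{\mathrm{GW}}\def\KO{\mathrm{KO}}\def\KW{\mathrm{KW}}\def\KGL{\mathrm{KGL}}
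\def\MS{\mathrm{MS}}\def\Sm{\mathrm{Sm}}\def\Sp{\mathrm{Sp}}\def\Perf{\mathrm{Perf}}
\def\QCoh{\mathrm{QCoh}}\def\CAlg{\mathrm{CAlg}}\def\Catp{\mathrm{Cat}^{\mathrm p}}
\def\map{\mathrm{map}}\def\id{\mathrm{id}}\def\can{\mathrm{can}}\def\hyp{\mathrm{hyp}}
\def\add{\mathrm{add}}\def\odd{\mathrm{odd}}\def\met{\mathrm{met}}
\def\Met{\mathrm{Met}}\def\Ar{\mathrm{Ar}}\def\Hyp{\mathrm{Hyp}}
\def\T{\scr T}\def\ph{\mathord-}
\let\phi=\varphi
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareFontFamily{T1}{cbgreek}{}
\DeclareFontShape{T1}{cbgreek}{m}{n}{<-> grmn1000}{}
\DeclareSymbolFont{quadratics}{T1}{cbgreek}{m}{n}
\DeclareMathSymbol{\Qoppa}{\mathord}{quadratics}{21}

\title{Grothendieck--Witt theory of unbounded derived and spectral schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

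\begin{document}

\begin{abstract}
Hoyois and Land constructed a motivic ring spectrum $\KO$ representing the Grothendieck--Witt theory of derived schemes. They showed that, over a bounded base, $\KO[\beta^{-1}]$ represents the Grothendieck--Witt theory of homotopy symmetric forms. We find the optimal hypothesis: this holds if and only if the structure sheaf is bounded modulo $2$.

We then extend their theory to spectral schemes. We prove the projective space and blowup formulas that they expected, and we give a necessary and sufficient condition for genuine Grothendieck--Witt theory with supports to be representable by a motivic spectrum. Over the sphere spectrum, genuine and homotopy symmetric Grothendieck--Witt theory both fail Zariski descent, but the latter becomes representable after $2$-completion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the derived and spectral bases over which Grothendieck--Witt theory is a motivic cohomology theory, in the non-$\A^1$-invariant sense of \cite{AI,AHI}.

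Our starting point is the main theorem of Hoyois and Land \cite[Theorem 1.4]{HL}. It provides a ring spectrum $\KO\in\CAlg(\MS_\Z)$ representing the Grothendieck--Witt theory of classical symmetric forms on derived algebraic spaces, and it describes the fracture squares of $\KO$ at the Hopf element $\eta$ and at the Bott element $\beta^4$. In particular, if $S$ is \emph{bounded}, meaning that $\scr O_S$ is truncated, then $\KO[\beta^{-1}]$ represents homotopy symmetric Grothendieck--Witt theory $\GW^\s$ over $S$. The same hypothesis is used in \cite{HL} to prove Nisnevich descent for $\GW^\s$ and for the genuine theory $\GW^\g$. An example there shows that, without it, an open immersion need not induce a Poincaré--Karoubi projection \cite[Remark 2.6]{HL}. This leaves open whether the conclusions about Grothendieck--Witt theory remain true.

We call $S$ \emph{bounded at $2$} if $\scr O_S/2$ is truncated, that is, if $2$ acts invertibly on $\pi_i\scr O_S$ for $i\gg0$. We say that $\GW^*$ \emph{satisfies localization} over $S$ if
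\[
\GW^*(X\;\mathrm{on}\;X-U)\to\GW^*(X)\to\GW^*(U)
\]
is a fiber sequence for every $X\in\Sm_S$ and every quasi-compact open $U\subset X$. A motivic spectrum represents $\GW^*$ \emph{with supports} if it represents $\GW^*$ and the first term above is thereby identified with the cohomology of $X/U$. This is only possible if localization holds.

\begin{theorem}[Derived bases]\label{thm:derived}
For a qcqs derived algebraic space $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is bounded at $2$.
\item $\KO[\beta^{-1}]$ represents $\GW^\s$ over $S$, via the canonical map.
\item $\KO^\wedge_\beta[\beta^{-1}]$ represents normal $\L$-theory $\L^{\mathrm n}=\L^\s/\L^\q$ over $S$, via the canonical map.
\item $\GW^\s$ satisfies localization over $S$.
\item $\GW^\g$ satisfies localization over $S$.
\end{enumerate}
If the classical truncation of $S$ is noetherian, they are also equivalent to:
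\begin{enumerate}[resume]
\item $\GW^\g$ is a Zariski sheaf on $\Sm_S$.
\end{enumerate}
\end{theorem}

On spectral algebraic spaces, classical forms are not defined, and $\GW^\g$ takes over their role. Hoyois and Land expect that it is represented by a motivic spectrum over every bounded spectral scheme \cite[Remark 1.3]{HL}. We prove this, again under the optimal hypothesis. Call a spectral algebraic space $S$ \emph{tame} if the map
\[
\pi_k(B^\tC)[f^{-1}]\to\pi_k(B[f^{-1}]^\tC)
\]
is bijective for all $\Spec(B)\in\Sm_S$, $f\in\pi_0B$, and $k\geq0$, where $f$ acts through the Tate-valued Frobenius. Spaces that are bounded at $2$ are tame, and the converse holds for spaces over $\Z$ (Remark~\ref{rmk:tame}).

\begin{theorem}[Spectral bases]\label{thm:spectral}
Let $S$ be a qcqs spectral algebraic space. Then $\GW^\g$ is represented with supports by a motivic spectrum over $S$ if and only if $S$ is tame. In that case, there is an $\E_\infty$-ring $\KO^\g\in\CAlg(\MS_S)$ with the following properties.
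\begin{enumerate}
\item \textnormal{(Representability)} For all $n\in\Z$, $\Sigma^n_{\P^1}\KO^\g$ represents $\GW^\g_{\scr O[n]}$ with supports.
\item \textnormal{(Hopf fracture square)} There are motivic $\E_\infty$-rings $\KW^\g$ and $\KGL$ representing $\L^\g$ and $\K$, and
\[
\KO^\g[\eta^{-1}]=\KW^\g,\qquad(\KO^\g)^\wedge_\eta=\KGL^\hC,\qquad(\KO^\g)^\wedge_\eta[\eta^{-1}]=\KGL^\tC.
\]
\item \textnormal{(Bott fracture square)} If $S$ is bounded at $2$, there is a Bott element $\beta^{2d}\colon(\P^1)^{\otimes2d}\to\KO^\g$ for some $d\geq1$, such that $\fib(\KO^\g\to(\KO^\g)^\wedge_\beta)$, $\KO^\g[\beta^{-1}]$, and $(\KO^\g)^\wedge_\beta[\beta^{-1}]$ represent $\GW^\q$, $\GW^\s$, and $\L^{\mathrm n}$, respectively.
\item \textnormal{($\A^1$-localization)} $\L_{\A^1}\KO^\g$ represents $\L_{\A^1}\GW^\s$.
\end{enumerate}
\end{theorem}

The sphere spectrum $\bS$ is not tame. Here representability fails even if supports are ignored:

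\begin{theorem}[Counterexamples to descent]\label{thm:sphere}
\leavevmode
\begin{enumerate}
\item Neither $\GW^\g$ nor $\GW^\s$ is a Zariski sheaf on $\P^1_\bS$. However, $(\GW^\s)^\wedge_2$ is represented by an $\E_\infty$-ring in $\MS_\bS$.
\item Let $k$ be a field of characteristic $2$ and let $A=\Sym_k(k[2])$ be the free animated $k$-algebra on a generator of degree $2$. Then $\GW^\s$ is not a Zariski sheaf on $\P^1_A$.
\end{enumerate}
\end{theorem}

The obstruction in all three theorems is the $A$-module $\lambda_A=\cofib(A^\tC[s]\to A[s]^\tC)$. From a nonzero element of $\pi_k\lambda_A$ with $k\geq0$, we build a form of rank $2$ on $\A^1_A$ that contradicts localization for $\A^1_A\subset\P^1_A$. The Mayer--Vietoris property on $\P^1_A$ is equivalent to the vanishing of a tensor product of two copies of $\lambda_A$.

\begin{remark}[Earlier work]
We work with the Poincaré categories of \cite{I,II,IV}. Descent and projective bundle formulas for classical schemes in this framework are due to Calmès, Harpaz, and Nardin \cite{CHN}, and their derived versions to Hoyois and Land. Our positive results follow the plan of \cite{HL}. Weight decompositions of projective spaces over $\bS$ appear in \cite[\S5.4]{SAG}, and were used for real topological Hochschild homology by Hornbostel and Park \cite{HP}. The formula for relative $\L$-theory in Section~\ref{sec:relative} is due to Harpaz, Nikolaus, and Shah \cite{HNS}, extending work of Weiss \cite{Weiss}. Since \cite{HNS} is forthcoming, we prove the version that we need.
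\end{remark}

\begin{remark}[Limitations]
Over spectral bases we only consider integer weights, and we make no claim about base change or metalinear orientations. We do not decide whether tame spaces that do not lie over $\Z$ must be bounded at $2$. For Zariski descent of $\GW^\s$, as opposed to localization, we give an obstruction (Proposition~\ref{prop:MV}) and examples, but no classification of the bases.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:etale} proves Nisnevich descent over tame bases. Section~\ref{sec:toric} proves the projective space and blowup formulas over all spectral bases. Section~\ref{sec:relative} computes relative $\L$-groups. Section~\ref{sec:KO} constructs $\KO^\g$ and its fracture squares. Section~\ref{sec:loc} shows that our hypotheses are necessary for localization, and Section~\ref{sec:Zar} treats the failure of Zariski descent.

\subsection*{Conventions and notation}
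\begin{itemize}
\item Categories are $\infty$-categories. All algebraic spaces are qcqs and have connective structure sheaves. We write $A[s]=A\otimes\bS[\N]$, and $\sigma$ is the sign representation of $\C_2$.
\item $\K$, $\GW$, and $\L$ are the Karoubi-localizing invariants of \cite{IV}, and $\L^\add$ is additive $\L$-theory. Thus $\L^\add_k(\scr C,\Qoppa)$ is the group of Poincaré objects of $(\scr C,\Sigma^{-k}\Qoppa)$ modulo metabolic ones. If $\Qoppa'\to\Qoppa$ is an isomorphism on bilinear parts, the induced maps on $\GW$, $\L$, and $\L^\add$ have the same cofiber, by the fundamental square and the cofinality theorem of \cite{IV}.
\item The sheaf $\T_X\in\QCoh(X)$ represents $P\mapsto\map(P\otimes P,\scr O)^\tC$ on $\Perf(X)$. For $X=\Spec(A)$ it is $\T_A=A^\tC$, an $A$-algebra via the Frobenius $\phi$.
\item A map $N\to\T_X$ in $\QCoh(X)$ defines a Poincaré structure $\Qoppa_N$ on $\Perf(X)$, with duality $\D P=P^\vee$ and a fiber sequence
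\[
\map(P\otimes P,\scr O)_\hC\to\Qoppa_N(P)\to\map(P,N).
\]
We put $\scr F(X;N)=\scr F(\Perf(X),\Qoppa_N)$. For $N=\tau_{\geq m}\T_X$ we write $\Qoppa^{\geq m}$ and $\scr F^{\geq m}(X)$. The superscripts $\s,\g,\q$ stand for $m=-\infty,0,\infty$, and $\scr F^*_{\scr O[n]}(X)=\scr F(\Perf(X),\Sigma^n\Qoppa^*)$.
\item For $S$ derived, $\Sm_S$ consists of the smooth $S$-spaces. For $S$ spectral, it consists of the flat $S$-spaces that are smooth on classical truncations. The category $\MS_S$ is obtained by inverting $(\P^1,\infty)$ in the category of Nisnevich sheaves of spectra on $\Sm_S$ with elementary blowup excision. The latter means that the blowup squares of $0\times X\subset\A^n\times X$ go to cartesian squares. Limits and colimits in $\MS_S$ are computed objectwise in each weight.
\end{itemize}

\section{Étale base change for the Tate construction}\label{sec:etale}

Descent for Grothendieck--Witt theory follows from base change for linear parts:

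\begin{lemma}\label{lem:PK}
Given $N\to\T_X$, the functor $U\mapsto(\Perf(U),\Qoppa_{N|U})$ on étale $X$-spaces sends open immersions to Poincaré--Karoubi projections and Nisnevich squares to Poincaré--Karoubi squares.
\end{lemma}

\begin{proof}
Restriction to an open subspace is a duality-preserving Karoubi projection. It is a Poincaré--Karoubi projection exactly when the linear part on the target is the restriction of that on the source; see the proofs of \cite[Proposition 4.2.8]{CHN} and \cite[Proposition 2.7]{HL}. Nisnevich squares go to cartesian squares, since this holds for $\Perf$ and for the outer terms of the fiber sequence for $\Qoppa_N$.
\end{proof}

\begin{construction}\label{cst:lambda}
Let $A$ be a connective $\E_\infty$-ring. For a spectrum $V$ with trivial action, let
\[
\lambda_A(V)=\cofib\bigl(V\otimes\T_A\to(V\otimes A)^\tC\bigr)
\]
be the cofiber of the assembly map. It is a $\T_A$-module, hence an $A$-module via $\phi$. The functor $\lambda_A(\ph)$ is exact and vanishes on finite spectra. If $V$ is a sum of copies of $\bS$, the coordinate projections show that the assembly map is injective on homotopy groups. We put $\lambda_A=\lambda_A(\bS[s])$.
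\end{construction}

We will use the following observation. If $M$ is a flat $A$-module and $\pi_0M$ is countably presented, then $\pi_0M$ is a sequential colimit of finite free modules. Lifting this sequence to $A$ gives a cofiber sequence
\begin{equation}\label{eqn:telescope}
\textstyle\bigoplus_\N A\to\bigoplus_\N A\to M.
\end{equation}
This applies to every affine object of $\Sm_A$.

\begin{lemma}\label{lem:lambda}
Let $A$ be a connective $\E_\infty$-ring.
\begin{enumerate}
\item If $A$ is bounded at $2$, then $\lambda_A=0$.
\item If $A$ is a $\Z$-algebra and $\pi_0\lambda_A=\pi_1\lambda_A=0$, then $A$ is bounded at $2$.
\item The group $\pi_0\lambda_\bS$ is not torsion. If $\pi_0\lambda_A=0$, then $2$ is nilpotent in $\T_A$.
\item If $\Spec(A)\in\Sm_\bS$, then $\lambda_A/2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Tate construction vanishes on spectra on which $2$ is invertible, so we may replace $A$ by a truncation. It also preserves sums of uniformly bounded above spectra \cite[Corollary 4.2.10]{CHN}.

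(ii) The spectra $A$ and $A[s]$ are the products of their Postnikov layers. The Tate construction preserves these products \cite[Lemma I.2.6]{NS}. Hence, the assembly map is given on $\pi_k$ by
\[
\bigoplus_\N\prod_{i\geq0}\hat{\mathrm H}^{i-k}(\C_2,\pi_iA)\to\prod_{i\geq0}\bigoplus_\N\hat{\mathrm H}^{i-k}(\C_2,\pi_iA).
\]
It is surjective only if almost all factors vanish. For $k=0$ and $k=1$ together, this says that multiplication by $2$ on $\pi_iA$ has trivial kernel and cokernel for $i\gg0$.

(iii) Let $V=\bS[s]$. The $\C_2$-spectrum $V\otimes V$ is the sum of the diagonal copy of $V$ and an induced spectrum. By the Segal conjecture in the form \cite[Theorem III.1.7]{NS}, the assembly map for $\bS$ is therefore $\bigoplus_\N\bS^\wedge_2\to V^\wedge_2$. The element $\sum_i2^is^i$ has infinite order in its cokernel. The image of this element in $\pi_0(A[s]^\tC)$ has $i$th coordinate $2^i$, which gives the second claim.

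(iv) The spectrum $\lambda_A$ is defined for any spectrum $A$ and is exact in $A$. We just saw that $\lambda_\bS/2=0$. Factoring the assembly map for $\N\times\N$ gives a cofiber sequence $\bigoplus_\N\lambda_\bS\to\lambda_\bS\to\lambda_V$, so $\lambda_V/2=0$. Now use~\eqref{eqn:telescope}.
\end{proof}

The next lemma refines \cite[Lemma 2.4]{HL} in the case of trivial coefficients, and it uses the same factorization. For an $A$-module $M$, let $\Delta_A(M)$ be the cofiber of the Tate diagonal $M\otimes_A\T_A\to(M\otimes_AM)^\tC$. The functor $\Delta_A$ is exact and vanishes on perfect modules.

\begin{lemma}\label{lem:etale}
Let $A\to B$ be an étale map of connective $\E_\infty$-rings. The cofiber of $B\otimes_A\T_A\to\T_B$ is $\Delta_A(B)$, and it is the cofiber of an endomorphism of $\lambda_A$.
\end{lemma}

\begin{proof}
There is a $\C_2$-equivariant decomposition of rings $B\otimes_AB=B\times R$. The first claim amounts to $R^\tC=0$. The elements $x+\bar x$ with $x\in\pi_0R$ form an ideal $J$ of $(\pi_0R)^{\C_2}$. The ideal $J\cdot\pi_0R$ contains $2$, hence all $x-\bar x$, hence all $b\otimes1-1\otimes b$. These generate the unit ideal of $\pi_0R$. Since $\pi_0R$ is integral over its invariants, $J$ is the unit ideal, so $x+\bar x=1$ for some $x$. The transfer of $x$ is then a unit of $R^\hC$ that maps to zero in $R^\tC$. Thus $R^\tC=0$.

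The tensor square of $\bigoplus_\N A$ is the sum of its diagonal and an induced module, so $\Delta_A(\bigoplus_\N A)=\lambda_A$. The second claim now follows from~\eqref{eqn:telescope}.
\end{proof}

\begin{proposition}[Étale base change]\label{prop:etale}
Let $S$ be a spectral algebraic space and $f\colon Y\to X$ an étale map in $\Sm_S$.
\begin{enumerate}
\item If $S$ is bounded at $2$, then $f^*\T_X\to\T_Y$ is an isomorphism.
\item If $S=\Spec(\bS)$, then $f^*\T_X\to\T_Y$ is an isomorphism modulo $2$.
\item If $S$ is tame, then $f^*\tau_{\geq0}\T_X\to\tau_{\geq0}\T_Y$ is an isomorphism, and $\tau_{\geq0}\lambda_A=0$ for all $\Spec(A)\in\Sm_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $X=\Spec(A)$ and $Y=\Spec(B)$. Then (i) and (ii) follow from Lemmas \ref{lem:lambda} and~\ref{lem:etale}.

Let $S$ be tame and let $k\geq0$. Every element of $\pi_k(A[s^{\pm1}]^\tC)$ then comes from $(s^{-n}A[s])^\tC$ for some $n$. Projecting onto the summand $A[s^{-1}]$, we see that every element of $\pi_k(A[s^{-1}]^\tC)$ comes from a finite subsum. Hence $\tau_{\geq0}\lambda_A=0$, and $\Delta_A(B)$ is $0$-truncated by Lemma~\ref{lem:etale}. So $B\otimes_A\T_A\to\T_B$ is bijective on $\pi_k$ for $k>0$ and injective on $\pi_0$. Let $H\subset\pi_0\Delta_A(B)$ be its cokernel on $\pi_0$. By tameness, the formation of $H$ commutes with inverting an element of $\pi_0A$.

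Suppose $H\neq0$. Descend $\pi_0A\to\pi_0B$ to an étale map $A_0\to B_0$ with $A_0$ of finite type over $\Z$, and let $\mathfrak p\subset A_0$ be an associated prime of $H$. After inverting an element outside $\mathfrak p$, we may assume that $B_0/\mathfrak p$ is finite over $A_0$. Let $K$ be the Koszul complex over $A$ on generators $f_1,\dotsc,f_r$ of $\mathfrak p$. The corresponding Koszul complex over $B_0$ is perfect over $A_0$, as it has finitely generated homology and finite Tor-amplitude. Perfectness of a connective $A$-module is detected over $\pi_0A$ \cite[\S2.7.3]{SAG}. So $B\otimes_AK$ is perfect and $\Delta_A(B\otimes_AK)=0$. But $\pi_r\Delta_A(B\otimes_AK)$ is the submodule of $\pi_0\Delta_A(B)$ annihilated by $\mathfrak p$, which is nonzero. This contradiction proves (iii) in the affine case.

In general, $\T_X=\lim j_*\T_U$, where $j\colon U\to X$ runs over the étale maps with affine source, by Nisnevich descent \cite[Lemma 2.3]{HL}. In cases (i) and (ii), the modules $\T_U$, respectively $\T_U/2$, form a quasi-coherent sheaf, which is therefore $\T_X$, respectively $\T_X/2$. In case (iii), the modules $\tau_{\geq0}\T_U$ form a connective quasi-coherent sheaf $N$. The cofiber of $N\to\T_X$ is $\lim j_*\tau_{<0}\T_U$, which is $(-1)$-truncated, so $N=\tau_{\geq0}\T_X$. The same descriptions hold on $Y$, and the claims follow.
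\end{proof}

\begin{corollary}[Nisnevich descent]\label{cor:descent}
Let $\scr F\colon\Catp\to\Sp$ be a Karoubi-localizing invariant. Then $\scr F^*$ satisfies localization and Nisnevich descent on $\Sm_S$ if $*=\q$, if $*=\g$ and $S$ is tame, or if $*=\s$ and $S$ is bounded at $2$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:PK} and Proposition~\ref{prop:etale}.
\end{proof}

\begin{remark}\label{rmk:tame}
Spaces that are bounded at $2$ are tame by Proposition~\ref{prop:etale}(i). The converse holds over $\Z$ by Proposition~\ref{prop:etale}(iii) and Lemma~\ref{lem:lambda}(ii). By Lemma~\ref{lem:lambda}(iii), the rings $\bS$, $\mathrm{MU}$, $\mathrm{ko}$, and $\mathrm{ku}$ are not tame, since they map to $\mathrm{ku}$ and $\pi_0\mathrm{ku}^\tC=\Z_2$.
\end{remark}

\section{Toric varieties over the sphere}\label{sec:toric}

In this section, $X$ is an arbitrary spectral algebraic space and $m\in\Z\cup\{\pm\infty\}$.

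Let $Y$ be a smooth proper toric variety over $\bS$ with character lattice $M$. It is covered by the charts $U_\alpha=\Spec(\bS[M_\alpha])$, where $\alpha$ runs over the cones of the fan and $M_\alpha\subset M$ is the dual monoid. An invariant divisor $D$ determines free $M_\alpha$-sets $M_\alpha(D)\subset M$ of rank one, and a line bundle $\scr O(D)$ with sections $\bS[M_\alpha(D)]$ on $U_\alpha$. Since this construction comes from sets, the flip acts trivially on $\scr O(D)^{\otimes2}=\scr O(2D)$. The $\scr O(D)$ generate $\Perf(Y)$ as a thick subcategory, because each $U_\alpha$ is the complement of an invariant divisor.

The spectrum $\Gamma(Y,\scr O(D))=\lim_\alpha\bS[M_\alpha(D)]$ is a sum, indexed by the weights $w\in M$, of finite spectra. Its homology is the cohomology of $\scr O(D)$ on $Y_\Z$, so only finitely many weights contribute. In particular, mapping spectra in $\Perf(Y)$ are finite. A finite spectrum, or a perfect sheaf on $Y$, is zero if its base change to every field is zero. Hence, a sequence in $\Perf(Y)$ is a full exceptional collection as soon as it is one over every field. It then gives a semiorthogonal decomposition of $\Perf(Y\times X)=\Perf(Y)\otimes\Perf(X)$ into copies of $\Perf(X)$. We denote these copies by the exceptional objects themselves, ordered so that there are no maps from right to left.

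\begin{construction}[The toric Frobenius form]\label{cst:frob}
Let $\Phi$ be the finite locally free sheaf on $Y$ with sections $\bS[\frac12M_\alpha]$ on $U_\alpha$. It is the pushforward of $\scr O$ along the toric Frobenius. It has a symmetric form, induced by the maps of pointed sets that send $(a,b)$ to $a+b$ if $a+b\in M$ and to the base point otherwise. The linear part of this form is a map $\theta\colon\Phi\to\T_Y$.

For $P\in\Perf(Y)$, put $h(P)=\map(P,\Phi)$. Doubling weights identifies $h(\scr O(-D))$ with $\Gamma(Y,\scr O(2D))$, compatibly with inclusions of divisors.
\end{construction}

\begin{proposition}[Künneth formula for linear parts]\label{prop:kunneth}
The map $\theta$ and the external product induce an isomorphism $\Phi\boxtimes\T_X\to\T_{Y\times X}$. Hence, $\tau_{\geq m}\T_{Y\times X}=\Phi\boxtimes\tau_{\geq m}\T_X$.
\end{proposition}

\begin{proof}
We test the map on the generators $\scr O(-D)\boxtimes Q$ with $Q\in\Perf(X)$. Let $K$ be the $\C_2$-spectrum $\map(Q\otimes Q,\scr O)$. The resulting map is the limit, over the finite poset of cones, of maps
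\[
\bS[M_\alpha(2D)]\otimes K^\tC\to(\bS[M_\alpha(2D)]\otimes K)^\tC.
\]
A weight $w\in M_\alpha(2D)$ corresponds to the map $\scr O(-D)\to\Phi$ on $U_\alpha$ that adds $w/2$. Along this map, the form on $\Phi$ pulls back to the form $w$, already at the level of sets. Thus, for each $\alpha$, the displayed map is homotopic to the assembly map.

Let $W$ be the finite set of weights that contribute to $\Gamma(Y,\scr O(2D))$. Precompose with the inclusion of the weights in $W$, and postcompose with the projection onto them. Since the Tate construction is exact, the inclusion and the projection become isomorphisms in the limit over $\alpha$. The composite is an isomorphism for each $\alpha$, being the assembly map of a finite sum. This proves the first claim. The second follows because $\Phi$ is flat over $\bS$, so that $\Phi\boxtimes(\ph)$ is t-exact.
\end{proof}

A hermitian structure on $\Perf(X)$ with bilinear part $\B$ is of \emph{level $l$} if its linear part is represented by the $l$-connective cover of the sheaf representing $Q\mapsto\B(Q,Q)^\tC$. A map between two structures of the same level is an isomorphism if it is so on bilinear parts.

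\begin{corollary}\label{cor:level}
If $h(P)$ is a sum of copies of $\Sigma^d\bS$, then $\Qoppa^{\geq m}(P\boxtimes\ph)$ has level $m+d$. If $h(P)=0$, its linear part vanishes.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:kunneth}, its linear part is represented by $h(P)\otimes\tau_{\geq m}\T_X\to h(P)\otimes\T_X$.
\end{proof}

Fix an additive invariant $\scr F\colon\Catp\to\Sp$, and let $\scr F^\hyp=\scr F\circ\Hyp$ be the associated additive invariant of stable categories. We use two facts from \cite{II} about a Poincaré category $(\scr C,\Qoppa)$.
\begin{enumerate}[label=(\alph*)]
\item If $\scr C=\langle\scr C',\scr C''\rangle$ and $\scr C'$ is closed under the duality, then $\scr C'\subset\scr C$ is a split Poincaré--Verdier inclusion with quotient $(\scr C'',\Qoppa|\scr C'')$ \cite[\S1.2]{II}.
\item Suppose that $\scr C=\langle\D\scr C_+,\scr C_0,\scr C_+\rangle$, that $\D\scr C_0=\scr C_0$, and that the linear part of $\Qoppa$ vanishes on $\scr C_+$. Then $\scr C_+$ is isotropic with homology $\scr C_0$, so that $\scr F(\scr C)=\scr F(\scr C_0)\oplus\scr F^\hyp(\scr C_+)$ \cite[Theorem 3.2.10]{II}.
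\end{enumerate}

\begin{theorem}[Projective spaces]\label{thm:PBF}
Let $j=\lfloor r/2\rfloor$ and $\scr B=\langle\scr O(-j),\dotsc,\scr O(j)\rangle\subset\Perf(\P^r_X)$. Then
\[
\scr F(\scr B,\Qoppa^{\geq m})=\scr F^{\geq m}(X)\oplus\scr F^\hyp(X)^{\oplus j}.
\]
If $r$ is even, then $\scr B=\Perf(\P^r_X)$. If $r$ is odd, there is a split Poincaré--Verdier sequence
\[
(\scr B,\Qoppa^{\geq m})\to(\Perf(\P^r_X),\Qoppa^{\geq m})\to(\Perf(X),\Sigma^{-r}\Qoppa^{\geq m}).
\]
\end{theorem}

\begin{proof}
Any $r+1$ consecutive twists form a full exceptional collection. We have $h(\scr O)=\bS$, so pullback identifies $(\Perf(X),\Qoppa^{\geq m})$ with $\langle\scr O\rangle$ by Corollary~\ref{cor:level}. Moreover, $h(\scr O(k))=\Gamma(\scr O(-2k))=0$ for $1\leq k\leq j$. The formula now follows from (b). If $r$ is odd, then (a) identifies the quotient with $\Qoppa^{\geq m}(\scr O(j+1)\boxtimes\ph)$. Since $\Gamma(\scr O(-r-1))=\Sigma^{-r}\bS$, with trivial action, this structure has the same symmetric bilinear part as $\Sigma^{-r}\Qoppa^{\geq m}$. Both have level $m-r$.
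\end{proof}

\begin{theorem}[Blowups]\label{thm:blowup}
Let $b\colon Y\to\P^n$ be the blowup of a torus-fixed point, with exceptional divisor $i\colon E=\P^{n-1}\to Y$. The following square is cartesian:
\[
\begin{tikzcd}
\scr F^{\geq m}(\P^n\times X)\ar{r}{b^*}\ar{d}&\scr F^{\geq m}(Y\times X)\ar{d}{i^*}\\
\scr F^{\geq m}(X)\ar{r}&\scr F^{\geq m}(E\times X)\rlap.
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
We may assume $n\geq2$. Let $j=\lfloor(n-1)/2\rfloor$, and let $\scr B\subset\Perf(E\times X)$ be as in Theorem~\ref{thm:PBF}. The functor $b^*$ is fully faithful. It also preserves $\Qoppa^{\geq m}$ by Corollary~\ref{cor:level}, as $h(\scr O(-k))$ and $h(b^*\scr O(-k))$ are sums of copies of $\bS$ for $k\geq0$. Put
\[
e_k=\cofib\bigl(\scr O(-(k+1)E)\to\scr O(-kE)\bigr)=i_*\scr O(k).
\]
Then $\D e_k=e_{-k-1}[-1]$ and $i^*e_k=\cofib(\scr O(k+1)\to\scr O(k))$. There is a semiorthogonal decomposition
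\[
\Perf(Y\times X)=\langle e_{-j},\dotsc,e_{-1},b^*\Perf(\P^n_X),e_0,\dotsc,e_{n-2-j}\rangle.
\]
Indeed, over a field it arises from Orlov's decomposition $\langle e_{1-n},\dotsc,e_{-1},b^*\Perf(\P^n)\rangle$ \cite{Orlov} by moving terms from the left end to the right end with the inverse Serre functor.

The spectrum $\Sigma h(e_k)$ is the cofiber of $\Gamma(\scr O(2kE))\to\Gamma(\scr O((2k+2)E))$. It is thus an extension of $\Gamma(E,\scr O(-2k-2))$ by $\Gamma(E,\scr O(-2k-1))$. Hence $h(e_k)=0$ for $0\leq k<j$, and $h(e_j)=\Sigma^{-n}\bS$ if $n$ is even.

Let $\scr A_+=\langle e_0,\dotsc,e_{j-1}\rangle$ and $\scr A=\langle\D\scr A_+,b^*\Perf(\P^n_X),\scr A_+\rangle$. Then $i^*\scr A\subset\scr B$. We claim that
\begin{equation}\label{eqn:AB}
\scr F(\scr A)/\scr F^{\geq m}(\P^n_X)\to\scr F(\scr B)/\scr F^{\geq m}(X)
\end{equation}
is an isomorphism. By (b), its source is $\scr F^\hyp(\scr A_+)$, and the map factors through
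\[
\textstyle\scr F^\hyp(\langle\scr O,\dotsc,\scr O(j)\rangle)=\bigoplus_{k=0}^j\scr F^\hyp(X).
\]
The summand $k=0$ dies in the target of~\eqref{eqn:AB}, and the sum of the others maps isomorphically onto it. By additivity, the summand of $\scr F^\hyp(\scr A_+)$ belonging to $e_k$ maps by $1$ to the $k$th summand and by $-1$ to the $(k+1)$st. So~\eqref{eqn:AB} is given by an invertible triangular matrix.

If $n$ is odd, we are done. If $n$ is even, the quotients by $\scr A$ and by $\scr B$ are copies of $\Perf(X)$, generated by $e_j$ and by $\scr O(j+1)[1]$. With these generators, $i^*$ induces the identity functor, and it preserves the dualities. Both quotients have level $m-n$, by (a) and Corollary~\ref{cor:level}. Hence $i^*$ induces an isomorphism of the quotient Poincaré categories, which finishes the proof.
\end{proof}

\section{Relative L-groups}\label{sec:relative}

Let $N'\to N\to\T_X$ be maps in $\QCoh(X)$, and let $\lambda=\cofib(N'\to N)$. For $z\in\Perf(X)$ and $g\colon\D z\to\lambda$, there are two maps $\Qoppa_N(z)\to\map(z,\lambda)$. The map $r$ takes the linear part of a form $q$. The map $f_g$ sends $q$ to $g\circ q_\sharp$, where $q_\sharp\colon z\to\D z$ is its underlying bilinear form. Put
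\[
\scr E(z,g)=\fib(r-f_g),\qquad\scr E(N',N)=\colim_{g\colon\D z\to\lambda}\scr E(z,g).
\]
The colimit is indexed by the filtered category $\Perf(X)_{/\lambda}$. Consequently, $\scr E(N',N)$ has a finite filtration with layers
\begin{equation}\label{eqn:layers}
\Sigma^{-1}\Gamma(X,\lambda\otimes\lambda),\qquad\Gamma(X,\lambda\otimes\lambda)_\hC,\qquad\Gamma(X,\lambda\otimes N).
\end{equation}

\begin{proposition}[Weiss, Harpaz--Nikolaus--Shah]\label{prop:HNS}
The homotopy groups of the cofiber of $\GW(X;N')\to\GW(X;N)$ are naturally isomorphic to those of $\scr E(N',N)$.
\end{proposition}

\begin{proof}
We may replace $\GW$ by $\L^\add$. Write $\scr C=\Perf(X)$, $\Qoppa=\Qoppa_N$, $\Qoppa'=\Qoppa_{N'}$, and $\Lambda=\map(\ph,\lambda)$, and let $\B$ be the bilinear part of $\Qoppa$. Let $\scr M=\scr M(\scr C,\Qoppa,\Lambda)$ be the arrow category of $\scr C$ with the hermitian structure
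\[
(z\to w)\mapsto\Lambda(w)\times_{\Lambda(z)}\Qoppa(z)\times_{\B(z,z)}\B(z,w).
\]
Without the first factor, this is the Poincaré category $\Ar(\scr C,\Qoppa)$ of \cite[\S\S2.3--2.4]{I}. That category is metabolic, and its Poincaré objects are the arrows $q_\sharp\colon z\to\D z$ attached to arbitrary forms $q$. The first factor does not change the bilinear part, so $\scr M$ is Poincaré. A Poincaré object of $\scr M$ is precisely a pair $(z,g)$ together with a point of $\scr E(z,g)$.

The functor $z\mapsto\id_z$ gives compatible split Poincaré--Verdier inclusions $(\scr C,\Qoppa')\to\Ar(\scr C,\Qoppa')$ and $(\scr C,\Qoppa)\to\scr M$. Their quotients are computed on the arrows $z\to0$, where the two hermitian structures agree. Hence, $\L^\add(\scr M)$ is the cofiber that we want to compute.

Assigning to a Poincaré object of $\scr M$ its class in $\pi_0\scr E(N',N)$ is surjective. It is also additive: an orthogonal sum is the sum of the images of its two summands in $\scr E(z\oplus z',(g,g'))$. We claim that the class vanishes exactly on metabolic objects.

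Recall that $\Met(\scr C)$ is the category of arrows $a\colon y\to z$, with $\Qoppa_\met(a)=\fib(\Qoppa(z)\to\Qoppa(y))$. Define $\Lambda_\met$ in the same way. Since fibers commute with pullbacks,
\[
\Met(\scr M)=\scr M(\Met(\scr C),\Qoppa_\met,\Lambda_\met).
\]
The dual of $a$ is $\fib(\D a)\to\D z$, on which $\Lambda_\met$ has the value $\Lambda(\D y)$. For $g'\colon\D y\to\lambda$, the two associated maps $\Qoppa_\met(a)\to\Lambda_\met(a)$ are those induced on fibers by $r$ and by $(f_{g'\circ\D a},f_{g'})$. So a Poincaré object of $\Met(\scr M)$ consists of $a$, $g'$, and a point of
\[
\fib\bigl(\scr E(z,g'\circ\D a)\to\scr E(y,g')\bigr).
\]
Therefore a point of $\scr E(z,g)$ is metabolic if and only if it is killed by some transition map of the filtered diagram. This proves the claim, and gives $\L^\add_0(\scr M)=\pi_0\scr E(N',N)$. For $\pi_k$, replace $(\Qoppa,\Lambda)$ by $(\Sigma^{-k}\Qoppa,\Sigma^{-k}\Lambda)$, which replaces $\scr E$ by $\Sigma^{-k}\scr E$.
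\end{proof}

\begin{corollary}\label{cor:relative}
Let $N'\to N\to\T_X$ and $\lambda$ be as above.
\begin{enumerate}
\item If $\lambda/2=0$, then $\GW(X;N')\to\GW(X;N)$ is an isomorphism modulo $2$.
\item If $X$ is affine and $N$ and $\lambda$ are connective, the cofiber of this map is $(-1)$-connective.
\item Consider a pushout square in $\QCoh(X)_{/\T_X}$ with horizontal cofiber $\lambda$ and vertical cofiber $\mu$. Then $\GW(X;\ph)$ sends it to a cartesian square if and only if $\Gamma(X,\lambda\otimes\mu)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from~\eqref{eqn:layers}. In (iii), the map between the spectra $\scr E$ of the two rows is an isomorphism on the first two layers. Its cofiber on the third is $\Gamma(X,\lambda\otimes\mu)$.
\end{proof}

\section{Motivic spectra and fracture squares}\label{sec:KO}

\begin{construction}[Motivic spectra over spectral bases]\label{cst:KO}
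Let $\scr F\colon\Catp\to\Sp$ be a lax symmetric monoidal Karoubi-localizing invariant. It receives a unique multiplicative map from $\GW$ \cite[Main theorem]{IV}. Let $*\in\{\g,\s,\q\}$.

Write $\scr Q_X=\Perf(\P^1_X)/\Perf(X)$. By Theorem~\ref{thm:PBF}, the image of $\scr O(1)$ underlies a Poincaré object $u$ of $(\scr Q_\bS,\Sigma\Qoppa^\g)$. Tensoring with $u$ is a Poincaré functor $(\Perf(X),\Qoppa^*)\to(\scr Q_X,\Sigma\Qoppa^*)$. It is an isomorphism, since it is one on underlying categories and both sides have the same level. The section at infinity identifies $\scr F(\scr Q_X)$ with the reduced $\scr F$-theory of $\P^1_X$. Thus $u$ defines a class $t\colon(\P^1,\infty)\to\GW^\g_{\scr O[1]}$, and multiplication by $t$ is an isomorphism
\begin{equation}\label{eqn:bonding}
\scr F^*_{\scr O[n]}\to\Omega_{\P^1}\scr F^*_{\scr O[n+1]}\qquad(n\in\Z).
\end{equation}

The Poincaré categories $(\Perf(X),\Qoppa^\g)$ form a presheaf of commutative algebras, over which $\Qoppa^\s$ is an algebra and $\Qoppa^\q$ is a module \cite[Construction 5.5]{HL}. Tensor them with the symmetric sequence of tensor powers of the shifted unit of $\Catp$, which is the free commutative algebra on that object in degree $1$. Applying $\scr F$ gives a symmetric sequence of presheaves $(\scr F^*_{\scr O[n]})_{n\geq0}$. It is a commutative algebra for $*=\g,\s$ and a module for $*=\q$. The class $t$ makes it an algebra, respectively a module, over the free commutative algebra on $\P^1$ in degree $1$.

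Suppose that each $\scr F^*_{\scr O[n]}$ is a Nisnevich sheaf on $\Sm_S$. It then satisfies elementary blowup excision, by Theorem~\ref{thm:blowup} and Zariski descent for $\P^r=\A^r\cup(\P^r-0)$. By~\eqref{eqn:bonding} and the description of formal inversion by symmetric spectra \cite[\S1.3]{AI}, we obtain an object $\scr R^*(\scr F)\in\MS_S$ representing $\scr F^*_{\scr O[n]}$ in each weight $n\in\Z$. It is an $\E_\infty$-ring for $*=\g,\s$, and it is functorial in $\scr F$.

For tame $S$, Corollary~\ref{cor:descent} allows us to define
\[
\KO^\g=\scr R^\g(\GW),\qquad\KO^\q=\scr R^\q(\GW),\qquad\KW^\g=\scr R^\g(\L),\qquad\KGL=\scr R^\g(\K).
\]
If $S$ is bounded at $2$, we also have $\KO^\s=\scr R^\s(\GW)$.
\end{construction}

This proves Theorem~\ref{thm:spectral}(i). Part (iv) follows as well. Indeed, the $\A^1$-localization of a presheaf $F$ is a colimit of the presheaves $F(\ph\times\A^r)$, so on $\MS_S$ it is computed weight by weight. Moreover, $\GW^\g_{\scr O[n]}\to\GW^\s_{\scr O[n]}$ is an $\A^1$-equivalence on all spectral algebraic spaces by \cite[Theorem 10.1(ii)]{HL}.

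\begin{proposition}\label{prop:2-adic}
The presheaves $(\GW^\s_{\scr O[n]})^\wedge_2$ are Nisnevich sheaves on $\Sm_\bS$. Hence, they are represented by the $\E_\infty$-ring $\scr R^\s(\GW^\wedge_2)$ in $\MS_\bS$.
\end{proposition}

\begin{proof}
Let $X\in\Sm_\bS$. On étale $X$-spaces, $U\mapsto\GW(U;\T_X|U)$ is a Nisnevich sheaf by Lemma~\ref{lem:PK}. Its map to $\GW^\s$ is an isomorphism modulo $2$, by Proposition~\ref{prop:etale}(ii) and Corollary~\ref{cor:relative}(i). Shifting the Poincaré structures only suspends the cofiber of this map, so the same holds in every weight.
\end{proof}

The isomorphism $\P^2/\P^1=(\P^1)^{\otimes2}$ comes from the toric surface that is both the blowup of $\P^1\times\P^1$ at one fixed point and the blowup of $\P^2$ at two. It therefore holds in $\MS_S$. As in \cite[Definition 7.3]{HL}, $\eta$ is the desuspension of the connecting map $(\P^1)^{\otimes2}\to\Sigma\P^1$.

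\begin{proof}[Proof of Theorem~\ref{thm:spectral}\textnormal{(ii)}]
We argue as in \cite[Proposition 7.7]{HL}. The fundamental square of \cite{IV} gives a cartesian square of $\E_\infty$-rings
\[
\begin{tikzcd}
\KO^\g\ar{r}\ar{d}&\KGL^\hC\ar{d}\\
\KW^\g\ar{r}&\KGL^\tC
\end{tikzcd}
\]
with vertical fiber $\KGL_\hC$. Since $\L^\hyp=0$, Theorem~\ref{thm:PBF} shows that the reduced $\L$-theory of $\P^2_X$ vanishes in all weights. So $\eta$ acts invertibly on $\KW^\g$, and hence on its algebra $\KGL^\tC$.

The restriction $\K_*(\P^2_X)\to\K_*(\P^1_X)$ is surjective, so $\eta$ acts by zero on all $\KGL$-cohomology groups of all $X\in\Sm_S$. Both the limit and the colimit of $\KGL$ along $\eta$ therefore vanish. It follows that $\KGL^\hC$ is $\eta$-complete and that $\KGL_\hC[\eta^{-1}]=0$. This identifies the square with the fracture square at $\eta$.
\end{proof}

\begin{construction}[Bott elements]
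Let $S$ be bounded at $2$, and put $R=\tau_{\geq0}\Gamma(S,\scr O)$. The group of pointed maps $\B\C_2\to\mathrm{BGL}_1(R)$ is killed by a power of $2$. Indeed, $2$ is invertible on a sufficiently connected cover of the target, so this cover does not contribute. The finitely many remaining groups $\mathrm H^{i+1}(\B\C_2,\pi_i\mathrm{GL}_1(R))$ are killed by $2$.

We can thus choose $d\geq1$ and a $\C_2$-equivariant isomorphism $\Sigma^{d\sigma}\scr O_S\simeq\Sigma^d\scr O_S$. It is a nondegenerate element of
\[
\pi_{2d}\Qoppa^\s(\scr O[-d])=\pi_{2d}\Gamma(S,\Sigma^{d+d\sigma}\scr O)^\hC.
\]
Its linear part is a map $\scr O[d]\to\T_S$, which lifts to $\tau_{\geq0}\T_S$. This makes $\scr O[-d]$ a Poincaré object for $\Sigma^{-2d}\Qoppa^\g$. Its class is the \emph{Bott element} $\beta^{2d}\colon(\P^1)^{\otimes2d}\to\KO^\g$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}\textnormal{(iii)}]
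Tensoring with $\scr O[-d]$ is a Poincaré functor $(\Perf(X),\Qoppa^{\geq m})\to(\Perf(X),\Sigma^{-2d}\Qoppa^{\geq m})$. The pullback of the target structure has level $m-d$, so this functor is identified with $\Qoppa^{\geq m}\to\Qoppa^{\geq m-d}$. In particular, $\beta$ acts invertibly on $\KO^\s$ and on $\KO^\q$. Since $\Qoppa^\s=\colim_{m\to-\infty}\Qoppa^{\geq m}$ and $\L^\add$ preserves filtered colimits, we get $\KO^\g[\beta^{-1}]=\KO^\s$.

On an affine $X$, the weight $n$ cohomology of $\KO^\g/\KO^\q$ is $\Sigma^n(\L^\g(X)/\L^\q(X))$. It is $(n-1)$-connective by Corollary~\ref{cor:relative}(ii). Hence the limit of $\KO^\g/\KO^\q$ along $\beta^{2d}$ vanishes, so this quotient is $\beta$-complete. As $\KO^\q$ is $\beta$-periodic, we conclude that $(\KO^\g)^\wedge_\beta=\KO^\g/\KO^\q$. Inverting $\beta$ gives $\KO^\s/\KO^\q$, which represents $\L^{\mathrm n}$.
\end{proof}

\section{The obstruction to localization}\label{sec:loc}

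We need the Frobenius of a monoid ring. If $G$ is a simplicial commutative monoid, then
\begin{equation}\label{eqn:frob}
\phi=\can\circ[2]\colon\bS[G]\to\bS[G]\to\bS[G]^\tC
\end{equation}
as maps of $\E_\infty$-rings. Indeed, the Tate diagonal of a suspension spectrum is induced by the diagonal of the underlying space (see \cite[Lemma IV.3.1]{NS} and its proof). By strict commutativity, the composite $G\to G\times G\to G$ is $[2]$ with the trivial equivariant structure.

\begin{construction}[The Wu invariant]
Let $R$ be a connective $\E_\infty$-ring, $N\to\T_R$ a map of $R$-modules, and $q\in\pi_k\Qoppa_N(z)$ a nondegenerate form. Its linear part is a map $\ell\colon z[k]\to N$, or equivalently an element $\ell'\in\pi_k(\D z\otimes_RN)$. Put
\[
w(z,q)=(\ell q_\sharp^{-1}\otimes\id)(\ell')\in\pi_k(N\otimes_RN).
\]
This is additive in $(z,q)$. If $y\to z$ is a Lagrangian, then $\ell$ vanishes on $y[k]$, so $\ell'$ lifts to $\D(z/y)\otimes_RN$. Since $q_\sharp^{-1}$ carries $\D(z/y)$ to $y[k]$, we get $w(z,q)=0$. We have thus defined a homomorphism
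\[
w\colon\L^\add_k(R;N)\to\pi_k(N\otimes_RN),
\]
natural in $N$. It is the analogue of the square of the Wu class of a manifold.
\end{construction}

Now let $R=A[s]$, and let $R_\odd\subset R$ be the summand spanned by the odd powers of $s$. By~\eqref{eqn:frob}, the Frobenius of $R$ factors through $\bS[s^2]\otimes\T_A$. The projection onto the even powers of $s$ therefore induces an $R$-linear endomorphism $p$ of $\T_R$. Call $x\in\pi_k\T_R$ \emph{negligible} if it lifts to $\pi_k\fib(R_\odd^\hC\to R_\odd)$.

\begin{proposition}\label{prop:detect}
Let $T'\to\T_R$ be a map of $\E_\infty$-$R$-algebras such that $p$ lifts to an $R$-linear endomorphism of $T'$. Let $m\in\{0,-\infty\}$, and let $N\to\tau_{\geq m}\T_R$ be a map of $R$-modules whose composite to $\T_R$ factors through $T'$. If $\GW(R;N)\to\GW^{\geq m}(R)$ is an isomorphism, then every negligible element of degree $k\geq0$ lies in the image of $\pi_kT'$.
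\end{proposition}

\begin{proof}
Consider the homomorphism
\[
\omega\colon\L^\add_k(R;\tau_{\geq m}\T_R)\xrightarrow{w}\pi_k(\T_R\otimes_R\T_R)\xrightarrow{\id\otimes p}\pi_k(\T_R\otimes_R\T_R)\xrightarrow{\mathrm{mult}}\pi_k\T_R.
\]
By hypothesis, $\L_k^\add(R;N)$ surjects onto its source. By naturality, the image of $\omega$ is then contained in that of $\pi_kT'$. It remains to show that every negligible $x\in\pi_k\T_R$ is a value of $\omega$.

Let $z=R\oplus R[-k]$, so that
\[
\pi_k\Qoppa^{\geq m}(z)=\pi_k\Qoppa^{\geq m}(R)\oplus\pi_0R\oplus\pi_k\Qoppa^{\geq m}(R[-k]).
\]
As $k\geq0$, the first summand is $\pi_k(R^\hC)$. It contains an element $q_1$ with linear part $x$ and with zero underlying bilinear form. The map from $\Qoppa^{\geq m}(R[-k])$ to its linear part has $2k$-connective fiber, so it is surjective on $\pi_k$. Hence, the third summand contains an element $q_2$ with linear part $1\in\pi_0\T_R$. Put $q=(q_1,1,q_2)$. Its underlying bilinear form has a matrix
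\[
\begin{pmatrix}0&1\\\pm1&c\end{pmatrix},\qquad c\in\pi_{-k}R,
\]
so $q$ is nondegenerate. Inverting this matrix gives
\[
w(z,q)=\pm\,x\otimes1\pm1\otimes x\pm cx\otimes x.
\]
Since $p(1)=1$ and $p(x)=0$, we find $\omega(z,q)=\pm x$.
\end{proof}

\begin{corollary}\label{cor:detect}
Let $m\in\{0,-\infty\}$, and let $N\to\tau_{\geq m}\T_{A[s]}$ be a map whose composite to $\T_{A[s]}$ factors through $\T_{\P^1_A}|\A^1_A$. If $\GW(A[s];N)\to\GW^{\geq m}(A[s])$ is an isomorphism, then $\tau_{\geq0}\lambda_A=0$.
\end{corollary}

\begin{proof}
On $\A^1$, the sheaf $\Phi$ is free on $1$ and $s^{1/2}$, and $\theta$ sends these to $1$ and $\can(s)$. So Proposition~\ref{prop:kunneth} identifies $\T_{\P^1_A}|\A^1_A\to\T_R$ with the assembly map $T'=\bS[s]\otimes\T_A\to\T_R$. This is a map of $R$-algebras by~\eqref{eqn:frob}, and $p$ lifts to $T'$. By Proposition~\ref{prop:detect}, negligible elements of degree $k\geq0$ vanish in $\lambda_A$.

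On the other hand, consider the functor
\[
\Psi(V)=\fib\bigl((V\otimes A)^\hC\to V\otimes A\bigr)=(\Sigma^{-\sigma}V\otimes A)^\hC.
\]
The fiber of $\Psi(V)\to(V\otimes A)^\tC$ is $(\Sigma^{-\sigma}V\otimes A)_\hC$, which preserves sums in $V$. Hence the assembly map of $\Psi$ has cofiber $\lambda_A(V)$. For $V=\bS[s]_\odd$, this assembly map is injective on homotopy groups, so $\pi_k\Psi(V)\to\pi_k\lambda_A(V)$ is surjective. In other words, every element of the summand $\pi_k\lambda_A(V)$ of $\pi_k\lambda_A$ has a negligible representative. This summand thus vanishes for $k\geq0$, and it is isomorphic to $\pi_k\lambda_A$ because $V\simeq\bS[s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}, equivalence of \textnormal{(i)--(v)}]
Over any derived base, $\KO[\beta^{-1}]$ and $\KO^\wedge_\beta[\beta^{-1}]$ represent $\GW^\varsigma$ and $\L^\varsigma/\L^\q$, where $\Qoppa^\varsigma$ is the animated symmetric Poincaré structure \cite[Proposition 7.10, Remark 7.13]{HL}. The canonical maps in (ii) and (iii) are induced by $\Qoppa^\varsigma\to\Qoppa^\s$. They have the same cofiber, so (ii) and (iii) are equivalent. The linear part $\mathrm c\T_X$ of $\Qoppa^\varsigma$ satisfies étale base change \cite[Proposition 3.10(i)]{HL}. On $\Spec(A)$, its map to $\T_A$ is the assembly map $A\otimes_\Z\Z^\tC\to A^\tC$ \cite[Remark 3.5(ii)]{HL}.

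Assume (i). The assembly map is an isomorphism on bounded above $\Z$-modules, and both of its sides vanish on $\Z[\frac12]$-modules. So it is an isomorphism when $A$ is bounded at $2$. With Proposition~\ref{prop:etale}(i), this gives $\Qoppa^\varsigma=\Qoppa^\s$ on $\Sm_S$, hence (ii). Corollary~\ref{cor:descent} gives (iv), (v), and (vi).

Conversely, assume one of (ii), (iv), and (v), and let $\Spec(A)\to S$ be étale. In case (ii), apply Corollary~\ref{cor:detect} to $N=\mathrm c\T_{\A^1_A}=\mathrm c\T_{\P^1_A}|\A^1_A$. In the other two cases, take $N=(\tau_{\geq m}\T_{\P^1_A})|\A^1_A$. By Lemma~\ref{lem:PK}, localization for $\A^1_A\subset\P^1_A$ says exactly that $\GW(A[s];N)\to\GW^{\geq m}(A[s])$ is an isomorphism, so the corollary applies again. In all cases $\tau_{\geq0}\lambda_A=0$, and $A$ is bounded at $2$ by Lemma~\ref{lem:lambda}(ii).
\end{proof}

The following result completes the proof of Theorem~\ref{thm:spectral}.

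\begin{proposition}
If $\GW^\g$ satisfies localization over a spectral algebraic space $S$, then $S$ is tame.
\end{proposition}

\begin{proof}
Let $\Spec(B)\in\Sm_S$, $f\in\pi_0B$, and $A=B[f^{-1}]$. As in the previous proof, localization for $\A^1_B\subset\P^1_B$ gives $\tau_{\geq0}\lambda_B=0$. By Lemma~\ref{lem:etale}, the map $\T_B[f^{-1}]\to\T_A$ is then bijective on $\pi_k$ for $k>0$ and injective on $\pi_0$. We must show that every $y\in\pi_0\T_A$ is in its image.

The group $\pi_0\T_B[f^{-1}]$ surjects onto $\pi_0((\pi_0A)^\tC)=\pi_0A/2$. We may therefore assume that $y$ comes from $(\tau_{\geq1}A)^\tC$. Since $(\Sigma^{-\sigma}\tau_{\geq1}A)_\hC$ is connective, $y$ then lifts to $\pi_0(\Sigma^{-\sigma}A)^\hC$. Hence $ys\in\pi_0\T_{A[s]}$ is negligible.

Apply Proposition~\ref{prop:detect} with $T'=\T_{B[s]}[f^{-1}]$, $N=\tau_{\geq0}T'$, and $m=0$. Its hypothesis is localization for $\A^1_A\subset\A^1_B$. We find that $ys$ comes from $\T_{B[s]}[f^{-1}]$. Taking the coefficient of $s$ shows that $y$ comes from $\T_B[f^{-1}]$.
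\end{proof}

\section{The obstruction to Zariski descent}\label{sec:Zar}

Let $A$ be a connective $\E_\infty$-ring and let $m\in\Z\cup\{-\infty\}$. Cover $\P^1_A$ by $U_+=\Spec(A[s])$ and $U_-=\Spec(A[s^{-1}])$, with intersection $W$. Put
\[
\lambda_+=\tau_{\geq m}\lambda_A(\bS[s]),\qquad\lambda_-=\tau_{\geq m}\lambda_A(\bS[s^{-1}]).
\]
These are quasi-coherent sheaves on $U_+$ and $U_-$. By~\eqref{eqn:frob}, the coordinate acts on each of them by the square of the shift. The shift has finite cofiber, so it acts invertibly. Hence $\lambda_+$ and $\lambda_-$ are $A[s^{\pm1}]$-modules.

\begin{proposition}[The Mayer--Vietoris defect]\label{prop:MV}
The presheaf $\GW^{\geq m}$ sends the Zariski square $\P^1_A=U_+\cup U_-$ to a cartesian square if and only if $\lambda_+\otimes_{A[s^{\pm1}]}\lambda_-=0$.
\end{proposition}

\begin{proof}
Let $N$, $N_\pm$, and $N_W$ be the sheaves $\tau_{\geq m}\T$ of $\P^1_A$, $U_\pm$, and $W$. We leave restrictions implicit. By Proposition~\ref{prop:kunneth}, the maps $N\to N_\pm$ and $N\to N_W$ are the $m$-connective covers of assembly maps. Assembly maps are injective on homotopy groups, so the cofibers are $\lambda_\pm$ and $\tau_{\geq m}\lambda_A(\bS[s^{\pm1}])=\lambda_+\oplus\lambda_-$. Consider the diagram
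\[
\begin{tikzcd}[row sep=1.4em]
\GW(\P^1_A;N)\ar{r}\ar{d}&\GW(U_+;N)\ar{r}\ar{d}&\GW(U_+;N_+)\ar{d}\\
\GW(U_-;N)\ar{r}\ar{d}&\GW(W;N)\ar{r}\ar{d}&\GW(W;N_+)\ar{d}\\
\GW(U_-;N_-)\ar{r}&\GW(W;N_-)\ar{r}&\GW(W;N_W)\rlap,
\end{tikzcd}
\]
whose outer square is the one in question. The upper left square is cartesian by Lemma~\ref{lem:PK}. Since $s$ is invertible on $\lambda_+$, the structures $\Qoppa_N$ and $\Qoppa_{N_+}$ agree on complexes supported on $U_+-W$. So the upper right square is cartesian by the same lemma, and likewise the lower left square. The lower right square comes from a pushout of linear parts with cofibers $\lambda_+$ and $\lambda_-$. We conclude by Corollary~\ref{cor:relative}(iii).
\end{proof}

A tensor product of nonzero modules can vanish. To exclude this, we show that $\lambda_+$ and $\lambda_-$ are both supported at the generic point of a fiber of $W\to\Spec(A)$.

\begin{lemma}\label{lem:generic}
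If there is a map from $A$ to a field $\kappa$ with $\tau_{\geq m}\lambda_A\otimes_A\kappa\neq0$, then $\lambda_+\otimes_{A[s^{\pm1}]}\lambda_-\neq0$.
\end{lemma}

\begin{proof}
The functor $H(V)=\pi_*(\tau_{\geq m}\lambda_A(V)\otimes_A\kappa)$ is additive and kills every map that factors through a finite spectrum. Let $\zeta$ be the shift on $\bS[s]$. Let $e$ be the projection of $\bS[s]$ onto the span of the monomials $s^{i^2}$, $i\geq0$. The image of $e$ is isomorphic to $\bS[s]$, so there is a nonzero $v\in H(\bS[s])$ with $ev=v$.

For each $n>0$, only finitely many pairs of squares differ by $n$. So $e\zeta^ne$ factors through a finite spectrum, and $e\zeta^nv=0$. Suppose that $\sum_nc_n\zeta^nv=0$ is a nontrivial polynomial relation over $\kappa$. Since $\zeta$ acts invertibly, we may assume $c_0\neq0$. Applying $e$ gives $c_0v=0$, which is absurd.

Thus $v$ is not a torsion element for $\kappa[\zeta^2]$, and $\lambda_+\otimes_{A[s^{\pm1}]}\kappa(s)\neq0$. By symmetry, the same holds for $\lambda_-$. The tensor product of two nonzero modules over the field $\kappa(s)$ is nonzero.
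\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}, \textnormal{(vi)} implies \textnormal{(i)}]
Suppose that $S$ is not bounded at $2$. By Lemma~\ref{lem:lambda}(ii), there is an étale map $\Spec(A)\to S$ with $\tau_{\geq0}\lambda_A\neq0$. This module is connective, so its base change to $\pi_0A$ is nonzero. Since $\pi_0A$ is noetherian, its base change to some residue field is nonzero \cite[Lemma 2.12]{Neeman}. By Lemma~\ref{lem:generic} and Proposition~\ref{prop:MV}, $\GW^\g$ is not a Zariski sheaf on $\P^1_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
(i) By Lemma~\ref{lem:lambda}(iii), Lemma~\ref{lem:generic} applies to $A=\bS$ and $\kappa=\mathbb Q$, both for $m=0$ and for $m=-\infty$. So Zariski descent fails by Proposition~\ref{prop:MV}. The $2$-adic statement is Proposition~\ref{prop:2-adic}.

(ii) Let $G=\B^2\Z$. The augmented animated algebra $k[G]$ is the double suspension of $k[\Z]$. As $k[\Z]$ is a localization of a polynomial ring, $k[G]=\Sym_k(k[2])=A$. By~\eqref{eqn:frob}, the Frobenius of $A=k\otimes\bS[G]$ factors through the endomorphism $\id\otimes[2]$. This endomorphism kills the free generator in $\pi_2A$, so it factors through the augmentation $A\to k$. The $A$-module $\lambda_A$ is therefore restricted from $k$, and it is a retract of $\lambda_A\otimes_Ak$.

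The algebra $\pi_*A=\mathrm H_*(\mathbb{CP}^\infty;k)$ is unbounded, so $\lambda_A\neq0$ by Lemma~\ref{lem:lambda}(ii). Now apply Lemma~\ref{lem:generic} and Proposition~\ref{prop:MV} with $m=-\infty$.
\end{proof}

\end{document}
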